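\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\PFA}{\ensuremath{\mathsf{PFA}}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\emb}{\leqslant}
\newcommand{\nemb}{\not\leqslant}

\title{Untranscendable order types and the doubling of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give simpler proofs of the main theorems of Ervin, Marcone and Weinert on untranscendable order types: the multiplicative Hagendorf--Jullien theorem, and the strong indecomposability of untranscendable types other than $2$ that are $\sigma$-scattered or, under the Proper Forcing Axiom, Aronszajn. For the second theorem, a single inequality, $2X\emb Xn$, takes the place of their analysis of finite condensation classes.
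\end{abstract}

\maketitle

\section{Introduction}

Write $X\emb Y$ when the linear order $X$ embeds in $Y$, and $YZ$ for the order made of $Z$-many copies of $Y$. An order $X$ is \emph{strongly indecomposable} if it embeds in one of the pieces of each partition of $X$ into two sets. It is \emph{indecomposable} if this holds for partitions into an initial and a final segment. Three results form the background of this paper.

\begin{itemize}[leftmargin=*,label=$\diamond$]
\item By work of Jullien and Hagendorf, an indecomposable order $X$ that does not embed $X+X$ is strictly indecomposable to one side; see \cite[6.3.4]{Fr}.
\item Laver \cite{La71,La73} proved that the $\sigma$-scattered orders are well-quasi-ordered, and described how they are generated by certain sums and shuffles.
\item Under the Proper Forcing Axiom (\PFA), Moore \cite{Mo} found a universal Aronszajn line, and Martinez-Ranero \cite{MR} and Barbosa \cite{Ba} carried Laver's results over to Aronszajn lines.
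\end{itemize}

Ervin, Marcone and Weinert \cite{EMW} introduced two multiplicative counterparts of indecomposability. They call $X$ \emph{$s$-untranscendable} if $X\emb YZ$ always implies $X\emb Y$ or $X\emb Z$, and \emph{untranscendable} if this implication holds for all $Y,Z\emb X$. Their main results are the following.

\begin{main}[{\cite[Theorem 4.16]{EMW}}]\label{A}
Let $X$ be $s$-untranscendable, with $X2\emb X$ and $2X\emb X$. Then $X^2\emb X$.
\end{main}

\begin{main}[{\cite[Proposition 5.2, Theorems 5.20 and 5.34]{EMW}}]\label{B}
Let $X$ be an untranscendable order whose type is not $2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is indecomposable.
\item If $X$ is $\sigma$-scattered, then $X$ is strongly indecomposable.
\item \textup{(\PFA)} If $X$ is an Aronszajn line, then $X$ is strongly indecomposable.
\end{enumerate}
\end{main}

We prove both theorems in full, without using any result proved in \cite{EMW}.

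For Theorem \ref{A} we keep two devices of the original proof: a condensation of $X$, and a well-ordered sum of its classes. That proof goes on to show that the condensed order is homogeneous and dense, distinguishes cases according to its endpoints, and transfers the conclusion back to $X$. These steps can all be dropped once one observes that the orders omitting $X$ are closed under well-ordered sums.

The larger simplification is in parts (ii) and (iii) of Theorem \ref{B}. The strategy of \cite{EMW} is to replace $X$ by an equimorphic order whose finite condensation has only infinite classes. (For scattered orders such a replacement appears earlier in \cite[Lemma 4.14]{LPW}.) This involves the Hagendorf--Jullien theorem, the structure theorems of Laver and Barbosa, and an induction with several cases which rebuilds $X$ from the bottom up. We work instead with the condition
\[
2X\emb Xn\quad\text{for some finite }n.
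\]
It is invariant under equimorphism, holds for a single point, and is preserved by finite sums. So nothing has to be rebuilt, and points need no separate treatment. The condition is also all that is needed to pass from untranscendability to strong indecomposability (Theorem \ref{criterion}).

We verify the condition in two independent ways, and either one suffices. Given the structure theorems quoted in \cite{EMW}, the verification takes one paragraph (Subsection \ref{shortcut}). The other way is a minimal counterexample argument that avoids them. In the $\sigma$-scattered case its only input is Laver's theorem that there is no infinite descending sequence. That theorem is deep, and we do not claim to eliminate it.

Section \ref{prelim} fixes notation. Theorem \ref{A} is proved in Section \ref{secA} and Theorem \ref{B} in Section \ref{secB}. Section \ref{open} records a question.

\section{Preliminaries}\label{prelim}

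\subsection{Basic terminology}
We work in \ZFC\ and do not distinguish an order from its type. Orders are \emph{equimorphic} if each embeds in the other, and $X<Y$ means $X\emb Y\nemb X$. The reverse of $X$ is $X^*$. The four properties defined in the introduction are invariant under equimorphism and reversal. An \emph{interval} is a convex subset. We write $X_{<x}$ for $\{y\in X:y<x\}$, and likewise $X_{>x}$ and $X_{\geq x}$.

An order is \emph{scattered} if it does not embed the type $\eta$ of the rationals, and \emph{$\sigma$-scattered} if it is a countable union of scattered subsets. It is \emph{homogeneous} if it embeds in each of its intervals with at least two points. An infinite homogeneous order has no two-point interval, so it embeds $\eta$.

\subsection{Sums and products}
By definition $YZ=\sum_{z\in Z}Y$. Thus $X2=X+X$, whereas $2X$ is $X$ with every point doubled. Note that $Y\sum_i Z_i\cong\sum_i YZ_i$.

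An embedding of $2T$ in an order $P$ amounts to a family of pairwise disjoint intervals $[p_t,q_t]$ with $p_t<q_t$, arranged like $T$. A set $S\subseteq P$ is \emph{dense in $P$} if it meets $[p,q]$ whenever $p<q$. Picking a point of $S$ in each $[p_t,q_t]$ shows:
\begin{equation}\label{dense}
\text{if $S$ is dense in $P$ and $2T\emb P$, then $T\emb S$.}
\end{equation}

\subsection{Condensations}
A \emph{condensation} of $X$ is a partition $Q$ of $X$ into non-empty intervals, called its \emph{classes}, ordered from left to right. Since $X\cong\sum_{K\in Q}K$,
\begin{equation}\label{cond}
\text{if every class of $Q$ embeds in $Y$, then $Q\emb X\emb YQ$.}
\end{equation}

For $S\subseteq X$, let $X_S$ be the condensation whose classes are the singletons of points of $S$ and the maximal intervals of $X$ disjoint from $S$. This is the order $X/\!/(X\setminus S)$ of \cite{EMW}. We regard $S$ as a subset of $X_S$. It is dense in $X_S$, because points $x<y$ lie in the same class if $[x,y]$ misses $S$.

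\section{The multiplicative Hagendorf--Jullien theorem}\label{secA}

Whenever an order $X$ has been fixed, we call $Y$ \emph{small} if $X\nemb Y$.

\begin{lemm}\label{small}
Suppose that $X$ is non-empty and $X2\emb X$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A well-ordered sum of small orders is small.
\item Put $x\sim y$ if the closed interval between $x$ and $y$ is small. Then $H=X/{\sim}$ is a condensation with small classes, and $2T\emb H$ implies $XT\emb X$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) We use induction on the length $\delta$ of the sum. If $\sum_{\alpha<\delta}Y_\alpha$ embeds $X$, then it embeds $X+X$. The second copy of $X$ does not fit in one summand, so it meets $Y_\alpha$ and $Y_\beta$ for some $\alpha<\beta<\delta$. Then the first copy lies in the shorter sum $\sum_{\gamma<\beta}Y_\gamma$, a contradiction.

(b) Singletons are small, and so is a sum of two small intervals, by (a). Hence $\sim$ is an equivalence relation with convex classes. A class embedding $X$ would embed $X3$, and so would have two points with a copy of $X$ between them. Thus the classes are small. If $2T\emb H$, then choosing representatives gives disjoint intervals $[x_t,y_t]$ of $X$, arranged like $T$, with $x_t\not\sim y_t$. Each of them embeds $X$.
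\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume $X\neq\emptyset$. Let $Y$ be the sum of the classes of $H$ along any well-ordering. Then $X\emb YH$ by \eqref{cond}, and $Y$ is small by (a). So $s$-untranscendability gives $X\emb H$. Hence $2X\emb H$, and (b) gives $XX\emb X$.
\end{proof}

\section{Untranscendability and strong indecomposability}\label{secB}

\subsection{Indecomposability}
The first part of Theorem \ref{B} already has a short proof in \cite{EMW}. We include a variant of it for completeness.

\begin{proof}[Proof of Theorem \ref{B}\textup{(i)}]
Let $X=I+J$ with $I,J$ non-empty. Since $X$ is not $2$, we may assume by symmetry that $I$ has two points $b<a$. Condensing $I$ to a point gives $X\emb I(1+J)$. So either $X\emb I$, or there is an embedding $f\colon X\to\{a\}\cup J$. In the latter case $f(a)>f(b)\geq a$, and so $f\circ f$ embeds $X$ in $J$.
\end{proof}

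\subsection{Duplicable types}

\begin{defi}
An order $X$ is \emph{duplicable} if $2X\emb Xn$ for some finite $n\geq1$.
\end{defi}

Duplicability is invariant under equimorphism and reversal, and finite orders are duplicable. So are finite sums of duplicable orders: if $2Y\emb Ym$ and $2Z\emb Zn$, then $2(Y+Z)\emb Ym+Zn\emb(Y+Z)(m+n)$.

\begin{theo}\label{criterion}
A duplicable untranscendable order $X$ other than $2$ is strongly indecomposable.
\end{theo}

\begin{proof}
The cases $X=0,1$ are trivial, so by Theorem \ref{B}(i) we may assume that $X$ is infinite. Partition $X$ into non-empty sets $A$ and $B$, and suppose $X\nemb A$. By \eqref{cond} we have $X_B\emb X\emb AX_B$, so $X\emb X_B$. Therefore, for some $n$,
\[
2X\emb Xn\emb(X_B+1)n.
\]
The subset $(B+1)n$ is dense in the last order, so \eqref{dense} gives $X\emb(B+1)n\emb B(2n)$. As $2n<X$, untranscendability yields $X\emb B$.
\end{proof}

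\begin{remark}
The step $X\emb X_B$ comes from \cite[Lemma 5.7]{EMW}, and the idea of pairing off points is present in the proof of \cite[Theorem 5.9]{EMW}. That theorem concerns orders whose finite condensation has, up to equimorphism, finitely many finite classes. It is a special case of Theorem \ref{criterion}. Indeed, an infinite class $K$ has type $\omega$, $\omega^*$ or $\omega^*+\omega$, so $2K\emb K$. An order with finitely many finite classes is therefore a finite sum of points and of orders $P$ with $2P\emb P$.
\end{remark}

It remains to show that $\sigma$-scattered orders and, under \PFA, Aronszajn lines are duplicable. A reader who accepts the structure theorems of Laver and Barbosa may go straight to Subsection \ref{shortcut}.

\subsection{Reduction to homogeneous types}

\begin{prop}\label{reduction}
Let $\mathcal C$ be a class of orders that is closed downwards under $\emb$ and contains no infinite sequence $X_0>X_1>\cdots$. If $2H\emb H$ for every infinite homogeneous $H\in\mathcal C$, then every member of $\mathcal C$ is duplicable.
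\end{prop}

\begin{proof}
Let $X$ be a minimal counterexample. Then $X$ is not duplicable, but all its small suborders are. It follows that $X$ is infinite and indecomposable.

\smallskip
\emph{Case 1: $X2\nemb X$.} Let $L$ be the initial segment consisting of those $x$ for which $X_{<x}$ is small. For $x\in R=X\setminus L$, the case assumption makes $X_{>x}$ small. Now $X$ is equimorphic to $L$ or to $R$. The properties of $X$ listed above are invariant under equimorphism and reversal. So, replacing $X$ by $L$ or $R^*$, we may assume that every $X_{<x}$ is small.

By indecomposability, $X$ then embeds in every $X_{\geq x}$. In particular $X$ has no maximum, so its cofinality $\kappa$ is an infinite regular cardinal. Write $X=\sum_{\alpha<\kappa}I_\alpha$ with each $I_\alpha$ bounded above, hence small, hence duplicable. An embedding of $X$ in $X_{\geq x}$ sends $I_\alpha$ to a set that is bounded above. Using this finitely many times, we find beyond any given point a bounded copy of $I_\alpha n$, for any $n$, and thus a bounded copy of $2I_\alpha$. A union of fewer than $\kappa$ bounded sets is bounded, so by recursion we can place copies of the orders $2I_\alpha$ one after another. This gives $2X\emb X$, a contradiction.

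\smallskip
\emph{Case 2: $X2\emb X$.} Let $H$ be as in Lemma \ref{small}. Each class $K$ is small, so $2K\emb Kn\emb Xn\emb X$ for some $n$. Summing over $H$ gives $2X\emb XH$. Since $X$ is not duplicable, $H$ is infinite.

Moreover $H$ is homogeneous. Given $x<y$ with $x\not\sim y$, there is an embedding of $X$ in $[x,y]$. It takes inequivalent points to inequivalent points. Applied to a set of representatives, it therefore embeds $H$ in the closed interval of $H$ between the classes of $x$ and $y$.

As $H\in\mathcal C$, we obtain $2H\emb H$. Lemma \ref{small}(b) now gives $2X\emb XH\emb X$, again a contradiction.
\end{proof}

The splitting $X=L+R$ is the standard idea behind the Hagendorf--Jullien theorem; see \cite[Section 2]{SW} for another recent use. The homogeneity of $H$ was observed in \cite[Lemma 4.18]{EMW}.

The next lemma serves to check the hypothesis of Proposition \ref{reduction}. Part (c) is a version of the nesting argument behind the universality of the orders $\eta_{\alpha\beta}$ in \cite[Section 3]{La71}.

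\begin{lemm}\label{absorb}
Let $H$ be infinite and homogeneous, and call $T$ \emph{absorbed} if $HT\emb H$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every duplicable $T\emb H$ is absorbed.
\item A sum of absorbed orders over an absorbed index order is absorbed.
\item If $H=\bigcup_{k<\omega}S_k$ and every $H_{S_k}$ is absorbed, then $2H\emb HH\emb H$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) By homogeneity, $T$ is absorbed as soon as $2T\emb H$. In particular $Hn\emb H$ for finite $n$. So a duplicable $T\emb H$ satisfies $2T\emb Tn\emb Hn\emb H$.

(b) We have $H\sum_{i\in I}T_i\cong\sum_{i\in I}HT_i\emb HI\emb H$.

(c) For each $k$, fix self-embeddings $e^k_q$ of $H$, for $q\in H_{S_k}$, such that the range of $e^k_q$ lies to the left of that of $e^k_r$ when $q<r$. For $h\in H$, let $[h]_k$ be its class in $H_{S_k}$, choose $m=m(h)$ with $h\in S_m$, and put
\[
f_h=e^0_{[h]_0}\circ e^1_{[h]_1}\circ\dots\circ e^m_{[h]_m}.
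\]
Suppose $h<h'$. Since $[h]_{m(h)}=\{h\}$ and $[h']_{m(h')}=\{h'\}$, there is a least $j$ with $[h]_j\neq[h']_j$, and $j\leq m(h),m(h')$. The factors of $f_h$ and $f_{h'}$ with superscript below $j$ agree, and $[h]_j<[h']_j$. So the range of $f_h$ lies to the left of that of $f_{h'}$. Together the maps $f_h$ embed $HH$ in $H$.
\end{proof}

\subsection{$\sigma$-scattered types}
We quote one result.

\begin{theo}[Laver \cite{La71}]\label{laver}
There is no infinite sequence $X_0>X_1>\cdots$ of $\sigma$-scattered orders.
\end{theo}

\begin{theo}\label{sigma}
Every $\sigma$-scattered order is duplicable.
\end{theo}

\begin{proof}
No infinite homogeneous order is scattered. So Theorem \ref{laver} and Proposition \ref{reduction} show at once that all scattered orders are duplicable.

Now let $H=\bigcup_kS_k$ be infinite and homogeneous, with each $S_k$ scattered. Then $H_{S_k}$ is scattered too, for otherwise $2\eta\emb\eta\emb H_{S_k}$, and \eqref{dense} gives $\eta\emb S_k$. Hence $H_{S_k}$ is duplicable, and it embeds in $H$. Parts (a) and (c) of Lemma \ref{absorb} give $2H\emb H$. So Proposition \ref{reduction} also applies to the class of $\sigma$-scattered orders.
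\end{proof}

Theorems \ref{criterion} and \ref{sigma} prove Theorem \ref{B}(ii).

\subsection{Aronszajn types}
An uncountable order is an \emph{Aronszajn line} if it contains no copy of $\omega_1$, of $\omega_1^*$, or of an uncountable set of reals. It is a \emph{Countryman line} if its cartesian square, ordered coordinatewise, is a countable union of chains. The latter property clearly passes to reverses and to uncountable suborders. Countryman lines exist \cite{Sh}. Fix one, $C$, and put $D=C^*+\{0\}+C$. Let $\eta_C$ be the set of eventually zero sequences in $D^\omega$, ordered lexicographically. We quote the following facts.

\begin{theo}[\PFA]\label{pfa}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is no infinite sequence $X_0>X_1>\cdots$ of Aronszajn lines \cite{MR}.
\item Every Aronszajn line embeds in $\eta_C$ \cite{Mo}.
\item Every Countryman line $T$ satisfies $T^2\emb T$ \cite[Fact 3.11]{MR}.
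\end{enumerate}
\end{theo}

\begin{theo}[\PFA]\label{aron}
Every Aronszajn line is duplicable.
\end{theo}

\begin{proof}
The orders that are countable or Aronszajn form a downward closed class. It has no infinite descending sequence, by Theorems \ref{laver} and \ref{pfa}(a). By Proposition \ref{reduction}, it suffices to show $2H\emb H$ for an infinite homogeneous member $H$. If $H$ is countable, then $2H\emb\eta\emb H$. So we may assume $H\subseteq\eta_C$.

We claim that every $T\emb H$ which embeds in some finite power $D^m$ is absorbed. If $m=1$, then $T$ is a sum of three orders, each countable or Countryman. These are duplicable by Theorems \ref{sigma} and \ref{pfa}(c), so Lemma \ref{absorb}(a) applies. If $T\emb D^{m+1}$, write $T=\sum_{i\in I}T_i$ with $I\emb D$ and $\emptyset\neq T_i\emb D^m$. Then $I$ and the $T_i$ embed in $H$, and the claim follows by induction and Lemma \ref{absorb}(b).

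Let $S_k$ consist of the $h\in H$ that vanish at all coordinates $i\geq k$. The members of $H$ with prescribed first $k$ coordinates form an interval containing at most one point of $S_k$. Such an interval meets at most three classes of $H_{S_k}$. Choosing representatives, we get $H_{S_k}\emb 3D^k\emb D^{k+1}$. Thus $H_{S_k}$ is absorbed. Since $H=\bigcup_kS_k$, Lemma \ref{absorb}(c) gives $2H\emb H$.
\end{proof}

Theorems \ref{criterion} and \ref{aron} prove Theorem \ref{B}(iii).

\subsection{A shortcut through regular unbounded sums and shuffles}\label{shortcut}
Finally we derive duplicability from the same published results that \cite{EMW} uses. Let $\mathcal T$ be the least class that contains $0$ and $1$ and is closed under sums $\sum_{i\in I}Y_i$ of the following two kinds.
\begin{itemize}[leftmargin=*,label=$\diamond$]
\item \emph{Regular unbounded sums.} Here $I$ is $\kappa$ or $\kappa^*$ for an infinite regular cardinal $\kappa$, and each set $\{j:Y_i\emb Y_j\}$ is unbounded in $\kappa$.
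\item \emph{Shuffles.} Here $I$ is infinite, $I^2\emb I$, and each set $\{j:Y_i\emb Y_j\}$ is dense in $I$.
\end{itemize}
Laver showed that every $\sigma$-scattered order is equimorphic to a finite sum of members of $\mathcal T$ (\cite[Theorem 3.1]{La73} with \cite[Corollary 3.4]{La71}). Under \PFA, Barbosa \cite{Ba} showed the same for every Aronszajn line that is not universal.

\begin{proof}[Second proof of Theorems \ref{sigma} and \ref{aron}]
A universal Aronszajn line $X$ embeds the Aronszajn line $2X$. So it suffices to show, by induction, that $2Y\emb Y2$ for all $Y\in\mathcal T$. This holds for $0$ and $1$. For a sum $Y=\sum_{i\in I}Y_i$ of either kind, the induction hypothesis gives $2Y\emb\sum_{i\in I}(Y_i+Y_i)$. To embed the last order in $Y$, we need an embedding $g\colon 2I\to I$ with $Y_i\emb Y_{g(\varepsilon,i)}$ for $\varepsilon=0,1$. For a regular unbounded sum, choose the values of $g$ by recursion along $\kappa$. For a shuffle, $2(2I)\emb I^2\emb I$ provides disjoint closed intervals of $I$ with distinct endpoints, arranged like $2I$, and density provides a suitable value of $g$ in each.
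\end{proof}

\section{An open problem}\label{open}

Both proofs of Theorem \ref{B}(ii) rest on Laver's work, as does the original one. Both establish duplicability for all $\sigma$-scattered orders, although it is needed only for the untranscendable ones.

\begin{ques}
Is there a direct proof that untranscendable scattered orders are duplicable, using Hausdorff's description of scattered orders but no well-quasi-ordering theory?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Ba} K.~Dasilva Barbosa, \emph{A decomposition theorem for Aronszajn lines}, arXiv:2003.12115.

\bibitem{EMW} G.~Ervin, A.~Marcone and T.~Weinert, \emph{Untranscendable order types}, arXiv preprint, February 2026.

\bibitem{Fr} R.~Fra\"iss\'e, \emph{Theory of relations}, revised edition, North-Holland, Amsterdam, 2000.

\bibitem{LPW} C.~Laflamme, M.~Pouzet and R.~Woodrow, \emph{Equimorphy -- the case of chains}, arXiv:1407.2894.

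\bibitem{La71} R.~Laver, \emph{On Fra\"iss\'e's order type conjecture}, Ann. of Math. (2) \textbf{93} (1971), 89--111.

\bibitem{La73} R.~Laver, \emph{An order type decomposition theorem}, Ann. of Math. (2) \textbf{98} (1973), 96--119.

\bibitem{MR} C.~Martinez-Ranero, \emph{Well-quasi-ordering Aronszajn lines}, Fund. Math. \textbf{213} (2011), 197--211.

\bibitem{Mo} J.~T. Moore, \emph{A universal Aronszajn line}, Math. Res. Lett. \textbf{16} (2009), 121--131.

\bibitem{SW} J.~Schilhan and T.~Weinert, \emph{Hagendorf orders}, arXiv:2609.39487.

\bibitem{Sh} S.~Shelah, \emph{Decomposing uncountable squares to countably many chains}, J. Combin. Theory Ser. A \textbf{21} (1976), 110--114.

\end{thebibliography}

\end{document}
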